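# Complete crossing equations for scalar multiplets of $\mathcal N=1$ superconformal field theories in three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The best critical exponents of the minimal three-dimensional $\mathcal N=1$ superconformal field theory (SCFT), $\eta_\sigma=0.168887(17)$ and $\omega=0.8869(25)$, come from four crossing equations. These involve a single multiplet, assume time-reversal symmetry and omit the fermion. We remove all three restrictions. We give the superconformal blocks of any four scalar multiplets in closed form, with arbitrary dimensions and no discrete symmetry. We prove that crossing of eight scalar correlators implies crossing of all components, and that the full system at derivative order $\Lambda$ is no stronger than these eight at order $\Lambda+6$. It follows that the known island holds without time-reversal symmetry, and that fermionic correlators cannot shrink it at any $\Lambda\le53$. We also obtain the system in which the multiplet that determines $\omega$ is external. The work is analytic and does not reduce the error bars above.

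## 1. Introduction

The minimal $\mathcal N=1$ SCFT in three dimensions, or super-Ising model, is the infrared limit of
$$
\mathcal L=\tfrac12(\partial\sigma)^2+\bar\psi\gamma^\mu\partial_\mu\psi+\tfrac{\lambda}{2}\sigma\bar\psi\psi+\tfrac{\lambda^2}{8}\sigma^4 .\tag{1.1}
$$
Its lightest multiplet $\Sigma$ has components $\sigma,\psi,\epsilon$, and $\sigma$ is odd under time reversal (T). The next scalar multiplet $\Sigma'$ fixes $\omega=\Delta_{\sigma'}-2$. The model has been proposed as a critical point on the surface of a topological superconductor [1].

Rong and Su [2] derived the OPE relations for $\Sigma\times\Sigma$ and found an island with $\Delta_\sigma=0.584444(30)$ and $\Delta_{\sigma'}=2.882(9)$; see also [3]. Their method is an instance of the long multiplet bootstrap [4]. The same four equations at $\Lambda=59$ later gave [5]
$$
\Delta_\sigma=0.5844435(83),\qquad \Delta_{\sigma'}=2.8869(25).\tag{1.2}
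$$
The model has since been studied by the non-supersymmetric bootstrap [6] and on the fuzzy sphere [7], but to our knowledge (1.2) remains the most precise result.

Three extensions have been proposed: adding the correlators of $\psi$ [2,3], mixing different multiplets [8], and dropping T [8]. We derive the equations for the last two and prove that the first gives no new constraint. We know of no earlier formula for these blocks at unequal dimensions, and no earlier proof that the scalar equations are complete.

## 2. Bootstrapping general scalar multiplets

Let $\Sigma_i$ be real scalar multiplets with dimensions $\Delta_i>1/2$. We rescale their top components as $F_i=\sqrt{2\Delta_i(2\Delta_i-1)}\,\epsilon_i$, and write
$$
s=\Delta_1+\Delta_2,\qquad d=\Delta_1-\Delta_2,\qquad h(k)=(k-l)(k+l+1).
$$
For a conformal primary $Z$, define
$$
\vec\lambda_Z=(\lambda_{\sigma_1\sigma_2Z},\ \lambda_{F_1\sigma_2Z},\ \lambda_{\sigma_1F_2Z},\ \lambda_{F_1F_2Z}).
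$$
Conformal blocks are normalised by $g_{\Delta,l}\simeq|z|^\Delta P_l(\cos\arg z)$ as $z\to0$.

Each multiplet in $\Sigma_1\times\Sigma_2$ couples through two real numbers $p,q$. A bosonic multiplet $\mathcal B$ has a superprimary $O$ of dimension $\Delta$ and spin $l$, and a second bosonic primary $O'$ of dimension $\Delta+1$ and spin $l$. Appendix A shows that
$$
\begin{aligned}
\vec\lambda_O&=\big(p,\ q,\ q,\ h(\Delta-s)\,p\big),\\
\vec\lambda_{O'}&=N^{-1/2}\big(q,\ h(\Delta+d-1)\,p,\ h(\Delta-d-1)\,p,\ h(\Delta+s-3)\,q\big),\\
N&=\frac{2(2\Delta-1)(\Delta+l)(\Delta-l-1)}{\Delta-1}.
\end{aligned}\tag{2.1}
$$
A fermionic multiplet $\mathcal F$ has a superprimary of dimension $\Delta-\frac12$ and spin $l+\frac12$. Its bosonic primaries $X,Y$ have dimension $\Delta$ and spins $l,l+1$, and
$$
\begin{aligned}
\vec\lambda_X&=\frac{\big(p,\ (\Delta+d-l-2)q,\ -(\Delta-d-l-2)q,\ -(\Delta-s+l+1)(\Delta+s-l-4)p\big)}{\sqrt{\Delta-l-2}},\\
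\vec\lambda_Y&=\frac{\big(q,\ (\Delta+d+l)p,\ -(\Delta-d+l)p,\ -(\Delta-s-l-1)(\Delta+s+l-2)q\big)}{\sqrt{\Delta+l}}.
\end{aligned}\tag{2.2}
$$
At a unitarity bound $O'$ or $X$ is null. It is then omitted, and the four entries in its bracket must vanish. Exchanging $\Sigma_1$ and $\Sigma_2$ sends $(p,q)$ to $(-1)^l(p,q)$ for $\mathcal B$, and to $(-1)^l(p,-q)$ for $\mathcal F$.

For $A_i\in\{\sigma_i,F_i\}$, the usual scalar crossing equation [9] is
$$
\sum_Z\Big[\lambda_{A_1A_2Z}\,\lambda_{A_4A_3Z}\;v^{(\Delta_{A_2}+\Delta_{A_3})/2}\,g_Z^{A_1A_2,A_3A_4}(u,v)-(1\leftrightarrow3,\ u\leftrightarrow v)\Big]=0 .\tag{2.3}
$$
Inserting (2.1) and (2.2) expresses each scalar component of a superconformal block through two ordinary blocks.

The permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$ preserve the channels, so we may take $\Sigma_4$ to be the lightest multiplet. We claim that it is enough to impose (2.3) on
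$$
\begin{gathered}
\langle\sigma\sigma\sigma\sigma\rangle,\quad \langle FF\sigma\sigma\rangle,\quad\langle F\sigma F\sigma\rangle,\quad\langle\sigma FF\sigma\rangle,\\
\langle F\sigma\sigma\sigma\rangle,\quad\langle\sigma F\sigma\sigma\rangle,\quad\langle\sigma\sigma F\sigma\rangle,\quad\langle\sigma\sigma\sigma F\rangle .
\end{gathered}\tag{2.4}
$$
The following statement is proved in Appendix B. For a multiplet with spin, $\sigma$ denotes the superprimary and $F$ its $Q^2$ descendant.

**Theorem.** *Take four multiplets whose superprimaries have integer spin and dimension greater than $1/2$, with the fourth the lightest. Let $W$ be a set of four-point functions of all their components that obeys the superconformal Ward identities. Suppose $W$ is real analytic on a connected region containing a collinear configuration.*

*(a) If the components (2.4) vanish, then $W=0$.*

*(b) For scalar multiplets, consider any Taylor coefficient of order at most $\Lambda$ of any component at the collinear configuration. It is a linear combination of the Taylor coefficients of (2.4) of order at most $\Lambda+6$, with weights independent of $W$.*

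Applying (a) to the difference of two OPE channels proves the claim. Part (b) applies at the crossing-symmetric point $z=\bar z=1/2$, and it holds block by block. Every derivative functional of order $\Lambda$ on the full system therefore acts on all superblocks exactly as some functional of order $\Lambda+6$ on (2.4).

Counting superconformal structures, as in [10], suggests that eight functions should suffice. The count alone is not a proof, because the fermionic correlators are tied to (2.4) by differential equations. Their homogeneous solutions could require further crossing equations on a line, as happens for conserved operators [11]. The theorem rules this out.

## 3. Low-lying spectrum

Take four copies of one multiplet $\Sigma$, and assume no discrete symmetry. Bose symmetry allows $\mathcal B$ only at even $l$, with both $p$ and $q$. It allows $\mathcal F$ with only $p$ at even $l$ and only $q$ at odd $l$.

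By (2.1) and (2.2), the first line of (2.4) contains $p^2$ and $q^2$ but never $pq$. It gives exactly the four equations of [2,5]. Up to the normalisation of blocks, their coefficients are
$$
\lambda^2_{\mathcal B_+}=p^2,\qquad\lambda^2_{\mathcal B_-}=\frac{q^2}{N},\qquad\lambda^2_{\mathcal F_+}=\frac{p^2}{\Delta-l-2},\qquad\lambda^2_{\mathcal F_-}=\frac{q^2}{\Delta+l}.\tag{3.1}
$$
The correlators in the second line are related by channel-preserving permutations, so they give a single new equation:
$$
\sum_{\mathcal B,\ l\ \rm even}pq\;v^{\Delta_\sigma}\Big[g^{\sigma\sigma,\sigma\epsilon}_{\Delta,l}+\frac{\Delta-1}{2(2\Delta-1)}\,g^{\sigma\sigma,\sigma\epsilon}_{\Delta+1,l}\Big](u,v)-(u\leftrightarrow v)=0 .\tag{3.2}
$$
These five equations are the entire crossing constraint on $\langle\Sigma\Sigma\Sigma\Sigma\rangle$. With T symmetry, $pq=0$ and (3.2) is trivial.

**The island does not require time reversal.** The input of [5] is the four equations with non-negative coefficients, together with two gaps. Scalar $\mathcal B_\pm$ multiplets other than $1,\Sigma,\Sigma'$ lie above dimension $3$, and spin-$\frac12$ $\mathcal F_+$ multiplets lie above $5/2$. Now consider any unitary $\mathcal N=1$ SCFT in which

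- the only relevant scalar primaries in $\sigma\times\sigma$ are $1$ and $\epsilon$;
- the only relevant scalar primaries in $\sigma\times\epsilon$ are $\sigma$ and one other operator $\sigma'$.

The first condition sets $p=0$ for every nontrivial multiplet with $l=0$ and $\Delta<3$, including $\Sigma$. A relevant scalar in $\sigma\times\epsilon$ is then a superprimary with $q\neq0$, and the second condition leaves only $\Sigma$ and $\Sigma'$. Hence the numbers (3.1) satisfy all the assumptions of [5]. Every point excluded there remains excluded, and the island (1.2) holds under these weaker hypotheses.

**The fermion adds no constraint.** By part (a), the four equations of a T-invariant theory imply crossing for every correlator containing $\psi$. They also imply it for $\langle\epsilon\epsilon\epsilon\epsilon\rangle$, which justifies the omission of that correlator in [2]. By part (b), a bootstrap of all components of $\Sigma$ at $\Lambda\le53$, with the same gaps, cannot exclude any point allowed by the four equations at $\Lambda=59$. As $\Lambda\to\infty$ the two allowed regions coincide.

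**$\Sigma'$ can be made external.** In the minimal model $\sigma$ and $\sigma'$ are both T-odd, so the second line of (2.4) vanishes. Each exchanged multiplet enters (2.3) quadratically, through either $(p_{\Sigma\Sigma},p_{\Sigma\Sigma'},p_{\Sigma'\Sigma'})$ or the corresponding vector of $q$'s. This is a semidefinite program that needs only scalar blocks and contains the system of [5].

The couplings among the external multiplets follow from (2.1) at $l=0$. There is one totally symmetric tensor $q_{ijk}$, with
$$
\lambda_{\sigma_i\sigma_jF_k}=q_{ijk},\qquad
\lambda_{F_iF_jF_k}=(\Delta_i+\Delta_j+\Delta_k-2)(\Delta_i+\Delta_j+\Delta_k-3)\,q_{ijk}.\tag{3.3}
$$
Four numbers therefore fix all three-point functions of $\Sigma$ and $\Sigma'$. For three copies of $\Sigma$, (3.3) reduces to the ratio $\lambda_{\epsilon\epsilon\epsilon}/\lambda_{\sigma\sigma\epsilon}$ of [2,3].

## 4. Discussion

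We have weakened the hypotheses behind (1.2), shown that its equations exhaust $\langle\Sigma\Sigma\Sigma\Sigma\rangle$, and extended them to arbitrary scalar multiplets. We have done no numerics, so we do not know how much the $\Sigma,\Sigma'$ system shrinks the island. Equation (3.2) also applies when $\lambda_{\sigma\sigma\sigma}\ne0$, as is generic in $\mathcal N=1$ Chern–Simons-matter theories, but the bounds of [5] do not cover that case. The shift by six in the theorem may not be optimal. External multiplets of half-integer spin, including the supercurrent, are not treated here.

## Appendix A: Superconformal blocks

We use the algebra directly, in place of the superspace three-point functions of [2,12].

### Conventions

Let $\gamma_\mu$ be the Pauli matrices. For commuting spinors set $\langle\xi,\chi\rangle=\xi_1\chi_2-\xi_2\chi_1$. Then $\langle\gamma_\mu\xi,\chi\rangle=-\langle\xi,\gamma_\mu\chi\rangle$, and the basis spinors obey $\langle e_1,Me_2\rangle-\langle e_2,Me_1\rangle={\rm tr}\,M$. With $H$ the dilatation generator,
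$$
\begin{gathered}
\{Q_\xi,Q_\chi\}=2\langle\xi,\gamma\!\cdot\!P\,\chi\rangle,\qquad \{S_\zeta,S_\eta\}=-2\langle\zeta,\gamma\!\cdot\!K\,\eta\rangle,\\
\{S_\eta,Q_\chi\}=-2\langle\eta,(H+\gamma\!\cdot\!J)\chi\rangle,\qquad[S_\eta,P_\mu]=Q_{\gamma_\mu\eta},\qquad[J_\mu,Q_\chi]=\tfrac12Q_{\gamma_\mu\chi}.
\end{gathered}\tag{A.1}
$$
Here $P_\mu=K_\mu^\dagger$ acts as $\partial_\mu$, and $Q_1^\dagger=S_2$, $Q_2^\dagger=-S_1$. On an operator at $x$, $S_\eta$ acts as $S_\eta+Q_{\gamma\cdot x\,\eta}$.

Define $D=\frac12[Q_1,Q_2]$, so that $D^\dagger=-\frac12[S_1,S_2]$. From (A.1),
$$
Q_\xi Q_\chi=\langle\xi,(\gamma\!\cdot\!P+D)\chi\rangle,\qquad Q_\xi D=P_\mu Q_{\gamma_\mu\xi},\qquad D^2=P^2 .\tag{A.2}
$$
For bosonic $A$,
$$
\begin{aligned}
D(AB)&=(DA)B+A(DB)+Q_1A\,Q_2B-Q_2A\,Q_1B,\\
D^\dagger(AB)&=(D^\dagger A)B+A(D^\dagger B)-S_1A\,S_2B+S_2A\,S_1B .
\end{aligned}\tag{A.3}
$$

### Norms

Let $O$ be a superprimary of dimension $\Delta_O$ and spin $j$. By (A.1), the primaries $QO$ of spins $j+\frac12$ and $j-\frac12$ have squared norms $2(\Delta_O+j)$ and $2(\Delta_O-j-1)$. The Fierz identity and $(\gamma\cdot J)^2=J^2-\gamma\cdot J$ give
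$$
\begin{aligned}
S_\eta DO&=(2\Delta_O-1)Q_\eta O-2Q_{\gamma_\mu\eta}J_\mu O,\\
S_\zeta S_\eta DO&=-\big\langle\zeta,[\,2\Delta_O(2\Delta_O-1)-4J^2+2\gamma\!\cdot\!J\,]\eta\big\rangle O .
\end{aligned}\tag{A.4}
$$
Thus $\|DO\|^2=2\Delta_O(2\Delta_O-1)-4j(j+1)$ and $K_\mu DO=2J_\mu O$. The conformal algebra gives $K_\mu(P\cdot J)O=2(\Delta_O-1)J_\mu O$. The level-two primary is therefore
$$
O'=DO-\frac{P\cdot J}{\Delta_O-1}O,\qquad\|O'\|^2=\|DO\|^2-\frac{2j(j+1)}{\Delta_O-1}.
$$
For $(\Delta_O,j)=(\Delta,l)$ this norm equals $N$.

For an external multiplet we put $\psi_\xi=Q_\xi\sigma$ and $F=D\sigma$, which has the normalisation of Section 2. At position $x$,
$$
S_\eta\sigma_i=\psi_{i,\gamma\cdot x\,\eta},\qquad S_\eta F_i=(2\Delta_i-1)\psi_{i,\eta}+\partial_\mu\psi_{i,\gamma_\mu\gamma\cdot x\,\eta},\qquad D^\dagger\sigma_i=x^2F_i ,\tag{A.5}
$$
where the derivative acts only on the field. Below, $\langle Z|AB\rangle$ means $\langle Z|A(x)B(0)|0\rangle$ and $r=|x|$. Spherical harmonics are normalised so that their addition formula gives $P_l$.

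### Bosonic multiplets

Define $p,q$ by
$$
f=\langle O|\sigma_1\sigma_2\rangle=p\,r^{\Delta-s}Y^*_{l},\qquad e=\langle O|F_1\sigma_2\rangle=q\,r^{\Delta-s-1}Y^*_{l}.
$$
Since $\langle O|Q=0$, supercharges can be moved from one operator to the other:
$$
\langle O|\sigma_1F_2\rangle=e,\qquad\langle O|F_1F_2\rangle=\Box f,\qquad\langle O|\psi_{1,\xi}\psi_{2,\chi}\rangle=\langle\chi,(\gamma\!\cdot\!\partial f+e)\xi\rangle .\tag{A.6}
$$
With $\Box(r^kY_l)=h(k)r^{k-2}Y_l$, this gives $\vec\lambda_O$.

The operator $J\cdot K$ annihilates $A(x)B(0)|0\rangle$ for scalar primaries, because $x\times\partial$ is orthogonal to both $x$ and $\partial$. Hence $\langle O'|AB\rangle=\langle O|D^\dagger(AB)\rangle$. By (A.5), the coefficient for $\sigma_1\sigma_2$ is $q$.

Next, $(D^\dagger)^2=K^2$ gives $D^\dagger F_1=r^{-2}K^2\sigma_1$. Since $K^2$ is the Laplacian conjugated by inversion, it sends $r^kY_l$ to $h(k+2\Delta_1-1)r^{k+2}Y_l$. The coefficient for $F_1\sigma_2$ is therefore $h(\Delta+d-1)p$. Exchanging the operators gives the one for $\sigma_1F_2$.

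For $F_1F_2$, put $m=\Delta+d-2$. The first two terms of (A.3) contribute $h(m)q$ and $2\Delta_2(2\Delta_2-1)q$. By (A.5) and (A.6), the cross terms equal
$$
(2\Delta_2-1)\,{\rm tr}\big[(2\Delta_1-1)(\gamma\!\cdot\!\partial f+e)+\partial_\mu(\gamma\!\cdot\!\partial f+e)\,\gamma_\mu\,\gamma\!\cdot\!x\big]=2(2\Delta_2-1)\,m\,e .
$$
The total is $h(m+2\Delta_2-1)q=h(\Delta+s-3)q$. Dividing by $\sqrt N$ completes (2.1).

### Fermionic multiplets

Let $\Omega_l$ and $\Omega_{l+1}=\gamma\cdot\hat x\,\Omega_l$ be the spinor harmonics of total spin $l+\frac12$, labelled by orbital spin. Covariance gives $\langle O|\psi_{1,\xi}\sigma_2\rangle=t\xi$, where $t$ is a row spinor. With $k=\Delta-s-1$,
$$
t=r^k\big(q\,\Omega_l^\dagger+p\,\Omega_{l+1}^\dagger\big),\qquad
t'\equiv\partial_\mu t\,\gamma_\mu=r^{k-1}\big[(k+l+2)p\,\Omega_l^\dagger+(k-l)q\,\Omega_{l+1}^\dagger\big].
$$
Moving $Q$ as before gives $\langle O|\sigma_1\psi_{2,\xi}\rangle=-t\xi$ and $\langle O|\psi_{1,\xi}F_2\rangle=\langle O|F_1\psi_{2,\xi}\rangle=-t'\xi$. By (A.5),
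$$
\begin{aligned}
\langle O|S_\eta(\sigma_1\sigma_2)\rangle&=t\,\gamma\!\cdot\!x\,\eta,\\
\langle O|S_\eta(F_1\sigma_2)\rangle&=\big[(2\Delta_1-1)t+t'\gamma\!\cdot\!x\big]\eta,\\
\langle O|S_\eta(\sigma_1F_2)\rangle&=-\big[(2\Delta_2-1)t+t'\gamma\!\cdot\!x\big]\eta,\\
\langle O|S_\eta(F_1F_2)\rangle&=-\big[2(s-1)t'+(\Box t)\,\gamma\!\cdot\!x\big]\eta .
\end{aligned}\tag{A.7}
$$
The bras $\langle O|S_\eta$ span $X$ and $Y$. The external operators are scalars, so the $\Omega_l^\dagger$ terms belong to $X$ and the $\Omega^\dagger_{l+1}$ terms to $Y$. The two harmonics have equal norm. Dividing their coefficients by $\sqrt{2(\Delta-l-2)}$ and $\sqrt{2(\Delta+l)}$ gives (2.2), after a common rescaling of $p$ and $q$.

All couplings of one primary to Hermitian scalars have a common phase, and the relations above have real coefficients. So $p$ and $q$ can be chosen real.

### Checks

At $\Delta_1=\Delta_2$, (2.1) and (2.2) reproduce the eight constants $c_i,d_i,e_i,f_i$ of [2]. In this comparison the blocks of [2] carry an extra factor $l!/(2^l(\frac12)_l)$, and $\Delta$ in $e_i,f_i$ is read as the dimension of the bosonic components.

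For the supercurrent, $l=1$ and $\Delta=3$. Decoupling of $X$ forces $p=0$ and $dq=0$. Then (2.2) gives $\lambda_{\epsilon\epsilon T}/\lambda_{\sigma\sigma T}=(\Delta_\sigma+1)/\Delta_\sigma$, as the stress-tensor Ward identity requires.

For unequal dimensions, take two independent generalized free multiplets and put $\alpha=2\Delta_1$, $\beta=2\Delta_2$. The scalars of dimension $s+1$ must satisfy
$$
\sum\lambda_{F_1\sigma_2Z}^2=\alpha(\alpha-1),\qquad\sum\lambda_{\sigma_1F_2Z}^2=\beta(\beta-1),\qquad\sum\lambda_{F_1\sigma_2Z}\lambda_{\sigma_1F_2Z}=0 .
$$
They are the $O'$ of $\sigma_1\sigma_2$, which has $p=1$, one $X$ and one $O$. These three conditions on two unknowns are all solved by
$$
q_X^2=\frac{\alpha\beta}{\alpha+\beta},\qquad q_O^2=\frac{\alpha\beta(\alpha-1)(\beta-1)}{(\alpha+\beta-1)(\alpha+\beta-2)} .
$$

## Appendix B: Proof of the theorem

We use a conformal frame [13] with the operators at $0,x,y,\infty$, and write $W(A,B)=\langle\sigma_4|A(x)B(y)|\sigma_1\rangle$. Put $\delta=\Delta_1+\Delta_2+\Delta_3-\Delta_4$. The hypotheses give $\delta>1$.

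### Ward identities

Since $\langle\sigma_4|Q=0$ and $S|\sigma_1\rangle=0$, supercharges at $0$ and $\infty$ can be moved onto $A$ and $B$. The functions $W(A,B)$ therefore determine every component. Those with one fermion vanish.

Let $G$ be the correlator of the superprimaries, and let $E_i$ and $H_{ij}$ have $F$ at the indicated positions. Write
$$
W(\psi_\xi,\psi_\chi)=\langle\xi,(U+\gamma\!\cdot\!V)\chi\rangle .
$$
All components are fixed by $G,E_2,E_3,H_{23},U$ and $V$. Moving $D$ from the origin and $D^\dagger$ from infinity, and using (A.2), (A.3) and (A.5), we find
$$
\begin{aligned}
E_1&=E_2+E_3+2U,\\
E_4&=x^2E_2+y^2E_3+2\,x\!\cdot\!y\;U-2i\,V\!\cdot\!(x\times y),\\
H_{12}&=H_{23}+\Box_xG-2\,\partial_x\!\cdot\!V,\\
H_{13}&=H_{23}+\Box_yG+2\,\partial_y\!\cdot\!V .
\end{aligned}\tag{B.1}
$$
With spin, $D^\dagger\sigma=x^2F+2x\cdot J\sigma$, which only adds terms linear in $G$ to the second line. The correlators (2.4) thus determine $U$, $V\cdot(x\times y)$ and both divergences of $V$. It remains to recover $V$.

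### Decomposition of $V$

By rotations and scaling it is enough to work on the slice $y=(1,0,0)$, $x=(\tau,\rho,0)$, where $z=\tau+i\rho$. Collinear configurations have $\rho=0$.

In case (a), (B.1) gives $V_3=0$ on the slice. At $\rho=0$ a quarter turn about the common axis relates $V_2$ to $V_3$, so $V_2(\tau,0)=0$. Hence $V=ax+by$, where $a=V_2/\rho$ and $b=V_1-\tau a$ are analytic on the slice.

In case (b), a half turn shows that $V_2$ and $V_3$ are odd in $\rho$. Hence $V=ax+by+c\,x\times y$ with analytic $a,b,c$. The last term has no divergence in $x$ or $y$, because the gradients of the invariant $c$ lie in the plane of $x$ and $y$.

In both cases $a$ and $b$ are rotation covariant and homogeneous of degree $\nu=-\delta-2$. They obey
$$
(x\!\cdot\!\partial_x+3)a+y\!\cdot\!\partial_x\,b=\partial_x\!\cdot\!V,\qquad x\!\cdot\!\partial_y\,a+(y\!\cdot\!\partial_y+3)b=\partial_y\!\cdot\!V .\tag{B.2}
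$$
The identity $(y\cdot\partial_y+2)\,y\cdot\partial_x=y\cdot\partial_x\,(y\cdot\partial_y+3)$ eliminates $b$, and its mirror image eliminates $a$:
$$
\begin{aligned}
La&=(y\!\cdot\!\partial_y+2)\,\partial_x\!\cdot\!V-(y\!\cdot\!\partial_x)\,\partial_y\!\cdot\!V,\\
Lb&=(x\!\cdot\!\partial_x+2)\,\partial_y\!\cdot\!V-(x\!\cdot\!\partial_y)\,\partial_x\!\cdot\!V,\\
L&=(x\times y)\cdot(\partial_x\times\partial_y)+2\nu+6 .
\end{aligned}\tag{B.3}
$$

### Invertibility of $L$

On the slice, scaling and rotation in the plane give
$$
\partial_{y_1}=\nu-\tau\partial_\tau-\rho\partial_\rho,\qquad\partial_{y_2}=\mathcal J-\tau\partial_\rho+\rho\partial_\tau ,
$$
where $\mathcal J$ is a constant matrix on the spin indices. Also $(x\times y)\cdot(\partial_x\times\partial_y)=-\rho(\partial_\tau\partial_{y_2}-\partial_\rho\partial_{y_1})$. Therefore
$$
L=(\rho\partial_\rho+2)(1-\delta-\rho\partial_\rho)-\rho^2\partial_\tau^2-\rho\,\mathcal J\partial_\tau .\tag{B.4}
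$$
Expand around a collinear point $(\tau_0,0)$ in the monomials $(\tau-\tau_0)^n\rho^k$. Every term of (B.4) preserves $n+k$, and the last two terms increase $k$. On each total degree, $L$ is thus triangular with diagonal entries
$$
(k+2)(1-\delta-k).
$$
These are nonzero because $\delta>1$. So $La$ vanishes to exactly the same order as $a$, and likewise for $b$.

This step fails for free fields. At $\delta=1$, the function $V=\partial_x|x-y|^{-1}$ is a regular solution of the homogeneous equations.

### Conclusion

In case (a), (B.1) and (B.3) give $U=0$ and $La=Lb=0$. Thus $a=b=0$ near the collinear point, and $W=0$ throughout the region by analyticity.

In case (b), say that a function has order $M$ if its Taylor coefficients of degree less than $M$ vanish. Suppose the correlators (2.4) have order $M$. By (B.1), $U$ and $c\rho^2$ have order $M$, and the divergences of $V$ have order $M-2$. By (B.3) and (B.4), $a$ and $b$ have order $M-3$, and hence so does $V$.

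A general component involves at most eight supercharges. When it is reduced to the $W(A,B)$, each derivative uses up two of them. It therefore contains at most four derivatives of $G$, three of $E_2,E_3,U,V$, and two of $H_{23}$. So every component has order $M-6$.

Now take $M=\Lambda+7$. Any Taylor coefficient of order at most $\Lambda$ vanishes whenever the finitely many coefficients of (2.4) of order at most $\Lambda+6$ vanish. As a linear functional of $W$, it is therefore a linear combination of them. $\square$
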